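# Dynamical transition at non-integer filling in the mean-field Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study interaction quenches from the superfluid phase of the completely connected Bose-Hubbard model. With at most two bosons per site, this model has a dynamical transition at unit filling, where the condensate relaxes exponentially to zero. We prove that without truncation no quench at unit filling relaxes in this way. We then prove that a sharp transition nevertheless exists close to the critical coupling $U_c$ of every integer filling $n$. It takes place at a filling that exceeds $n$ by $\kappa_n(U_c-U_f)^4$ to leading order, where $U_f$ is the final coupling and $\kappa_n>0$ is computed exactly. At the transition the condensate collapses and never revives, and around it the revival time diverges logarithmically. At integer filling the shift cuts off this divergence and leaves a crossover, whose depth we compute.

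## 1. Introduction

Cold atoms in optical lattices make it possible to follow a condensate after a sudden change of the interaction [1]. One prediction for such quenches is that the order parameter can depend singularly on the size of the quench. These dynamical transitions were found in the fermionic Hubbard model [2, 3] and later in many other systems; see the review [4].

For bosons the basic results are due to Sciolla and Biroli [5, 6]. They mapped the completely connected Bose-Hubbard model onto a classical system and solved it for at most $n_b^{max}=2$ bosons per site. At unit filling, when the energy after the quench equals that of the Mott state, the trajectory is a separatrix and the condensate decays exponentially. Nearby, the period diverges logarithmically. Doping turns the transition into a crossover [5], as it does for fermions [3].

For $n_b^{max}\geq3$ the classical system has several degrees of freedom, and the situation has remained unclear. From numerical integration, [5, 6] concluded that the transition persists at integer filling and at the Mott energy, and left the form of the singularity open. Strand, Eckstein and Werner [7] later reported that, for weak initial interaction, including higher occupations turns it into a crossover. Recent rigorous works derive the mean-field dynamics in high dimension [8] and establish its equilibrium phase diagram [9], but do not address this question.

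In this article we prove that, without truncation, relaxation to the Mott state is impossible for every superfluid initial coupling. We also prove that near the equilibrium critical point the transition survives at a non-integer filling, and we determine its singularity.

## 2. Summary of the method and results

We set the hopping to one. The system is prepared in its ground state at coupling $U_i$ and filling $\rho$, and evolves with coupling $U_f$. We write $\psi=\langle b\rangle$, so that $|\psi|^2$ is the superfluid order, and $\psi_0=|\psi(0)|$. At integer filling $n\geq1$ the equilibrium transition is at $U_c=(\sqrt{n+1}+\sqrt n)^2$ [10]. We call $U_f^0(U_i)$ the final coupling for which the quench has the energy of the Mott state. This is the transition line proposed in [6].

**Result 1.** *Take $n_b^{max}=\infty$, $\rho=n$ and any $0\leq U_i<U_c$.*

*(a) For $U_f=U_f^0(U_i)$, $\psi(t)$ does not tend to zero.*

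*(b) If $n=1$, then $\int_0^\infty|\psi|\,dt=\infty$ for every $U_f>0$. In particular the condensate never relaxes exponentially.*

The proof is not perturbative. A trajectory that ends at the Mott state must be analytic in time, and analyticity limits the weight of highly occupied sites. The initial state exceeds this limit whenever $U_f>U_i$.

For the second result we fix $U_f$ and vary $(U_i,\rho)$. Define

$$\delta=U_c-U_f,\qquad \lambda=\tfrac12\sqrt{(U_c-U_f)(U_f-1/U_c)},\qquad \beta=2-\frac{n+2}{2U_c+1}-\frac{n-1}{2U_c-1},$$

$$\kappa_n=\frac{1}{2U_c\beta^2}\left[\frac{(n+2)(5U_c+1)^2}{(2U_c+1)^6}-\frac{(n-1)(5U_c-1)^2}{(2U_c-1)^6}\right]>0 .\tag{1}$$

**Result 2.** *Take $n\geq1$ and $n+2\leq n_b^{max}\leq\infty$. There are positive constants $\delta_0,D_0,C$ such that for each $0<\delta<\delta_0$ there is a point*

$$U_i^d=U_c-2\delta+O(\delta^{3/2}),\qquad \rho^d=n+\kappa_n\delta^4\left[1+O\!\left(\delta^{1/2}\ln\tfrac1\delta\right)\right]\tag{2}$$

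*with the following properties, where $D=|U_i-U_i^d|/\lambda^2+|\rho-\rho^d|/\lambda^3$.*

*(a) For $D=0$ the condensate never revives:*

$$|\psi(t)|\leq C\psi_0\left(e^{-\lambda t/2}+\lambda^5\right)\qquad\text{for all }t\geq0.\tag{3}$$

*For $n=1$ and $n_b^{max}=3$ the term $\lambda^5$ is absent.*

*(b) For $0<D\leq D_0$ it revives to $|\psi(T)|\geq\psi_0/2$, at a time $T$ that satisfies*

$$\lambda T=[1+O(\lambda)]\ln(1/D)+O(1).\tag{4}$$

*As $\delta$ and $D$ tend to zero, in any manner, $|\psi(t)|/\psi_0=\operatorname{sech}\lambda t+\operatorname{sech}\lambda(T-t)+o(1)$ uniformly on $[0,T]$, and*

$$\frac1T\int_0^T|\psi|^2dt=\psi_0^2\left[\frac{2+o(1)}{\ln(1/D)}+O(\lambda^{10})\right].\tag{5}$$

*(c) For $\rho=n$ and $D\leq D_0$ one has $\lambda T\leq5\ln(1/\lambda)+O(1)$, with equality at $U_i=U_i^d$. The average of $|\psi|^2$ over $[0,t]$ is at least $\psi_0^2/[C\ln(1/\lambda)]$ for all $t\leq 1/(C\lambda^2)$.*

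The origin of the shift is that the quench excites fast oscillations on sites with $n\pm2$ bosons. These carry a small net number of particles. The slow motion of the condensate sees only the remaining particles, and it is their filling that must be an integer.

Section 3 defines the model, and section 4 puts its equation of motion in a convenient form. Result 1 is proved in section 5 and Result 2 in sections 6 and 7. Sections 8 and 9 discuss their scope. Two expansions are left to the appendices.

## 3. Definition of the model

### 3.1. Bose-Hubbard model and its effective dynamics

The Hamiltonian on $V$ sites is

$$H=\frac U2\sum_i n_i(n_i-1)-\frac1V\sum_{i\neq k}b_k^\dagger b_i .$$

Its effective dynamics for $V\to\infty$ is the time-dependent Gutzwiller equation [6, 11], and all our statements concern this equation. It also describes the periodic $d$-dimensional lattice with hopping $1/(2d)$. For $U>0$ and a product initial state with finite fourth moment of the occupation, the error on the one-site density matrix is $O(d^{-1/2})$ in trace norm at fixed time [8].

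Let $c_j$ be the amplitude for $n+j$ bosons on a site. Set $\alpha_j=\sqrt{n+j}$, so that $(b^\dagger c)_j=\alpha_jc_{j-1}$, and write $A=\sqrt{n+1}$, $B=\sqrt n$. Adding a constant and a multiple of the particle number to $H$ does not affect $|\psi|$. We use this freedom to write

$$i\dot c=(\omega-K)c,\qquad \omega_j=\frac{Uj^2+j}{2},\qquad K=\psi b^\dagger+\bar\psi b,\qquad \psi=\sum_j\alpha_j\bar c_{j-1}c_j .\tag{6}$$

The Mott state is $c_j=\delta_{j0}$. We work in the space $X$ with norm $\|c\|^2=\sum(1+j^2)|c_j|^2$, and $\langle\cdot,\cdot\rangle$ denotes the ordinary scalar product. Equation (6) gives

$$\frac{d}{dt}|c_j|^2=\mathcal J_j-\mathcal J_{j+1},\qquad \mathcal J_j=2\,\mathrm{Re}\,(i\psi\alpha_j\bar c_jc_{j-1}),\tag{7}$$

$$i\dot\psi=\sum_j\alpha_j(\omega_j-\omega_{j-1})\bar c_{j-1}c_j-\psi\langle c,[b,b^\dagger]c\rangle .\tag{8}$$

The right-hand side of (8) is a continuous polynomial on $X$. The evolution conserves $\langle c,c\rangle=1$ and

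$$Q=\sum_j j|c_j|^2=\rho-n,\qquad E=\langle c,\omega c\rangle-|\psi|^2 .$$

The Mott state has $Q=E=0$. Since $|\psi|^2\leq\rho$, trajectories are bounded in $X$ for $U>0$.

### 3.2. Properties of the ground state

A ground state minimizes $E$ at fixed norm and $Q$. It exists for $U>0$, because $E$ controls the norm of $X$, while $\langle c,c\rangle$, $Q$ and $\psi$ are weakly continuous on $X$. For $U=0$ and no truncation it is a coherent state.

At $U=U_c$ we have $\omega_1=A(A+B)$ and $\omega_{-1}=B(A+B)$. The Cauchy-Schwarz inequality gives

$$|\psi|^2\leq\langle c,\omega c\rangle\left(\sum_{j>0}\frac{n+j}{\omega_j}|c_{j-1}|^2+\sum_{j<0}\frac{n+j+1}{\omega_j}|c_{j+1}|^2\right).$$

In the bracket the coefficient of $|c_0|^2$ is one and all the others are smaller. Hence

$$E\geq0\ \text{ at }U=U_c,\ \text{ with equality only for the Mott state.}\tag{9}$$

For the rest of this subsection take $\rho=n$, $U_i<U_c$ and no truncation. A trial state with small $c_1=c_{-1}$ has $E<0$, so a ground state $g$ has $\psi_0\neq0$. The state with components $|g_j|$ is also a minimizer, and satisfies

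$$(\omega_j-\mu j-e)|g_j|=\psi_0\left(\alpha_j|g_{j-1}|+\alpha_{j+1}|g_{j+1}|\right)$$

with Lagrange multipliers $\mu$ and $e$. If one component vanished, all would. Dropping the last term gives $\liminf j^{3/2}|g_j/g_{j-1}|\geq2\psi_0/U_i$. We measure the weight of high occupations by

$$\ell(c)=\limsup_{j\to\infty}\left[(j!)^{3/2}|c_j|\right]^{1/j},\qquad\text{so that}\qquad \ell(g)\geq\frac{2\psi_0}{U_i}.\tag{10}$$

This includes $U_i=0$, where $\ell(g)=\infty$.

With $\sigma^2=\sum j^2|g_j|^2$, the energy after the quench is $U_f\sigma^2/2-\psi_0^2$. Thus $U_f^0=2\psi_0^2/\sigma^2$. We shall need

$$\sigma^2\leq n,\qquad U_i<U_f^0<U_c,\qquad U_f^0\geq2.\tag{11}$$

The middle inequalities follow from $E<0$ at $U_i$ and from (9). Comparison with a coherent state gives $0\leq n-\psi_0^2\leq U_i(n-\sigma^2)/2$. This proves $\sigma^2\leq n$, which is an equality for $U_i=0$. It also gives $\psi_0^2\geq\sigma^2$ when $U_i\leq2$. For $U_i>2$ the last inequality follows from $U_f^0>U_i$.

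## 4. Effective dynamics with an unbounded number of bosons

### 4.1. Removal of the unbounded hopping term

The operator $K$ is unbounded, so the usual theory of differential equations does not apply directly to (6). However, its matrix elements grow like $\sqrt j$, whereas the level spacing grows like $j$. We can therefore remove it by a normal form transformation, a standard device for dispersive equations [12].

Let $\mathcal B$ be a set containing all but finitely many $j$. Define

$$(Sc)_j=\frac{\alpha_j\,c_{j-1}}{\omega_j-\omega_{j-1}}\ \text{ for }j\in\mathcal B,\qquad (Sc)_j=0\ \text{ otherwise},\qquad G=\psi S-\bar\psi S^\dagger .$$

Then $K'=K-[\omega,G]$ connects $j-1$ and $j$ only for $j\notin\mathcal B$, and has finite rank. The variable $\tilde c=c-Gc$ obeys

$$i\dot{\tilde c}=\omega\tilde c-K'c+GKc-i\dot Gc .\tag{12}$$

The elements of $S$ are $O(j^{-1/2})$, so $GK$ is bounded. By (8), the last three terms form a continuous polynomial map of $X$ into itself.

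Take first $\mathcal B=\{j>j_*\}$. On any given ball of $X$, the map $c\mapsto Gc$ has Lipschitz constant $O(j_*^{-1/2})$. For large $j_*$ the change of variables therefore has a real analytic inverse there. Equation (12) is then a unitary evolution perturbed by an analytic map, and Picard iteration gives uniqueness and analytic dependence on the initial condition. Solutions of (6) exist as limits of those of the truncated models, and the integral form of (12) shows that they are continuous in $X$. Since trajectories are bounded, **the evolution over any fixed time is a real analytic map on $X$.**

### 4.2. Slow and fast variables around the Mott state

Near the Mott state, and for $U\geq2$, we take instead $\mathcal B=\{j\geq3\}\cup\{j\leq-2\}$. Then $G$ acts only on the levels $|j|\geq2$. Set $a=c/c_0$, and let $x$ be the collection of components $j\neq0$ of $a-Ga$. The map $a\mapsto x$ is analytic and tangent to the identity, so $x$ is a local coordinate. As in (12),

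$$i\dot x=\omega x-K'a+GKa-i\dot Ga+(Ka)_0\,x .\tag{13}$$

All terms except $\omega x$ are analytic in $x$ and $U$. The equation is invariant under the rotations $x_j\to e^{ij\phi}x_j$.

We split $x$ into $y=(a_1,\bar a_{-1})$ and $w=(x_j)_{|j|\geq2}$. Define

$$z=Aa_1+B\bar a_{-1},\qquad ip=\tfrac12A(U-1)a_1-\tfrac12B(U+1)\bar a_{-1}.$$

The pair $(z,p)$ is equivalent to $y$, and $\psi=z+O(\|x\|^2)$. The linearized equations are $i\dot a_1=\omega_1a_1-Az$, $i\dot a_{-1}=\omega_{-1}a_{-1}-B\bar z$ and $i\dot w=\omega w$. The first two read

$$\dot z=p,\qquad \dot p=\lambda^2z,\qquad \lambda^2=\tfrac14(U_c-U)(U-1/U_c),\tag{14}$$

which reproduces the instability rate of [6, 11]. Up to second order, (13) gives

$$i\dot w=\omega w-\Sigma(y)-i(pS-\bar pS^\dagger)w+O(\|x\|^3).\tag{15}$$

The only components of the source are $\Sigma_2=\sqrt{n+2}\,za_1$ and $\Sigma_{-2}=\sqrt{n-1}\,\bar za_{-1}$.

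## 5. Sudden quenches at integer filling without truncation

### 5.1. Relaxation to the Mott state implies analyticity in time

Let $U=U_f^0$, so that $E=Q=0$ and $\lambda>0$ by (11). Suppose that $\psi(t)\to0$. The conservation laws give

$$\frac U2\sum_j j^2|c_j|^2=|\psi|^2 .$$

Hence $x(t)\to0$ in $X$, and $\|x\|\leq C|z|$ at large times.

We first show that the decay is exponential. The variables $z_\pm=p\pm\lambda z$ satisfy

$$\dot z_\pm=\pm\lambda z_\pm+O(|z_+|^2+|z_-|^2).$$

At large times $|z_+|^2-|z_-|^2$ is therefore non-decreasing. It tends to zero, so $|z_+|\leq|z_-|$. The equation for $z_-$ then gives $\|x(t)\|\leq Ce^{-3\lambda t/4}$.

We now use the Lyapunov-Perron construction of the stable manifold. Write (13) as $\dot x=Lx+N(x)$, with $N$ analytic and at least quadratic, and $\|e^{Lt}\|\leq Ce^{\lambda|t|}$. Since $N(x(t))=O(e^{-3\lambda t/2})$, the vector $e^{-Lt}x(t)$ has a limit $x^\infty$, and

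$$x(t)=e^{Lt}x^\infty-\int_t^\infty e^{L(t-t')}N(x(t'))\,dt' .$$

Both $x(t)$ and the integral tend to zero, so $x^\infty$ is in the eigenspace $L=-\lambda$. The shifted trajectory $\hat x(t)=x(t_0+t)$ thus solves

$$\hat x(t)=e^{-\lambda t}\chi-\int_t^\infty e^{L(t-t')}N(\hat x(t'))\,dt',\qquad \chi=e^{-\lambda t_0}x^\infty .$$

In the norm $\sup_{t\geq0}e^{3\lambda t/4}\|\hat x(t)\|$, the integral is an analytic map that vanishes to second order. By the implicit function theorem there is a unique small solution, and it is analytic in $\chi$. For large $t_0$ our $\hat x$ is small, so $x(t_0)$ is an analytic function of $e^{-\lambda t_0}$.

Since $c=c_0a$ and $i\dot c_0=-(Ka)_0c_0$, the curve $c(t)$ is analytic in $X$ at large times. Finally, $c(t)$ is the image of $c(t_0+t)$ under the evolution over the fixed time $-t_0$, which is an analytic map. Therefore $c(t)$ is analytic at $t=0$.

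### 5.2. Analyticity limits the high occupations

We claim that any solution of (6) that is analytic in $X$ at $t=0$ satisfies

$$\ell(c(0))\leq\frac{2\psi_0}{U}.\tag{16}$$

The argument is a time-dependent counterpart of the iteration on occupation tails used for ground states in [9].

Continue $c$, $\psi$ and $\bar\psi$ separately to complex times and put $t=-i\theta$. Equation (6) becomes $\partial_\theta c=-\omega c+Kc$. Fix $\Psi>\psi_0$. For small $|\theta|$ both coefficients of $K$ are at most $\Psi$ in modulus. The tail $\Theta_j^2=\sum_{k\geq j}|c_k|^2$ then obeys

$$\tfrac12\partial_\theta\Theta_j^2\leq-\tilde\omega_j\Theta_j^2+\Psi\alpha_j\Theta_{j-1}\Theta_j,\qquad \tilde\omega_j=\inf_{k\geq j}(\omega_k-2\Psi\alpha_{k+1})\sim\frac{Uj^2}2 .$$

For large $j$, let $m_j$ be the maximum of $\Theta_j$ on $-j^{-1/2}\leq\theta\leq0$. Integrate the inequality from $-(j-1)^{-1/2}$ to any point of this interval. The range of integration has length at least $j^{-3/2}/2$, and $\Theta_j\leq\Theta_{j-1}$. Hence

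$$m_j\leq\left(e^{-\tilde\omega_jj^{-3/2}/2}+\frac{\Psi\alpha_j}{\tilde\omega_j}\right)m_{j-1}=\frac{2\Psi}{Uj^{3/2}}\,[1+o(1)]\,m_{j-1}.$$

Since $|c_j(0)|\leq m_j$, letting $\Psi\to\psi_0$ proves (16).

Now $c(0)=g$ and $U_f^0>U_i$, so (16) contradicts (10). The assumption $\psi\to0$ was false, which proves Result 1(a).

### 5.3. Unit filling and arbitrary final coupling

Let $n=1$ and suppose that $\int_0^\infty|\psi|\,dt<\infty$. Since $\dot\psi$ is bounded, $\psi\to0$. The derivative of $e^{i\omega t}c(t)$ is integrable in the ordinary norm, so this vector has a limit $c^\infty$. The convergence also holds in $X$, because (7) bounds the tails uniformly in time:

$$\sum_{j>k}(j-k)^2|c_j(t)|^2\leq\sum_{j>k}j^2|g_j|^2+\frac{C}{\sqrt k}\int_0^\infty|\psi|\,dt' .$$

It follows that $\sum_j\alpha_j\bar c^\infty_{j-1}c_j^\infty e^{-i(\omega_j-\omega_{j-1})t}$ tends to zero. This series converges absolutely and has distinct frequencies, so $c^\infty_{j-1}c^\infty_j=0$ for all $j$. There are two cases.

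- If $c_0^\infty\neq0$, then $c_{-1}^\infty=0$, and $Q=0$ forces $c^\infty$ to be the Mott state. Then $E=0$, contradicting Result 1(a).
- If $c_0^\infty=0$, then $E=\frac{U_f}2\sum j^2|c_j^\infty|^2\geq U_f/2$. But (11) gives $E=U_f\sigma^2/2-\psi_0^2<U_f/2$.

This proves Result 1(b).

## 6. Sudden quenches close to the critical coupling

From now on $n+2\leq n_b^{max}\leq\infty$, and $\lambda$ is evaluated at $U_f$. Thus $\lambda^2=AB\delta-\delta^2/4$ is small. Constants do not depend on $\lambda$.

### 6.1. Initial states

Appendix A shows that the superfluid ground states near $(U_c,n)$ are real and depend analytically on $\psi_0$ and on the chemical potential $\mu$. Write

$$\psi_0=\gamma\lambda\zeta,\qquad \mu=\lambda\eta,\qquad \gamma=(AB\beta)^{-1/2}.$$

The expansion in that appendix becomes

$$U_c-U_i=\delta\,[2\zeta^2-\eta^2+O(\lambda)],\qquad \rho-n=\frac{2\gamma^2\lambda^3}{ABU_c}\,[\eta\zeta^2+O(\lambda)].\tag{17}$$

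By analyticity the remainders are $O(\lambda)$ together with their derivatives. Our quenches start in a small fixed neighbourhood of $(\zeta,\eta)=(1,0)$. There the map $(\zeta,\eta)\mapsto(U_i/\lambda^2,\rho/\lambda^3)$ is invertible, and it and its inverse are Lipschitz uniformly in $\lambda$.

### 6.2. Separation of the fast oscillations

Part of $w$ simply follows the slow variables. To subtract it we set $v=w-h(y)$, where $h$ is a polynomial with terms of degree two to five. We choose $h$ so that the equation for $v$ has no source below degree six.

Let $\mathcal D$ denote $i\,d/dt$ along the linear flow (14). At degree $k$ we must solve $(\omega-\mathcal D)h^{(k)}=q^{(k)}$, where the polynomial $q^{(k)}$ is known from lower degrees. By rotation invariance only the components $2\leq|j|\leq k$ occur. The eigenvalues of $\mathcal D$ are $O(\lambda)$, while $\omega_j\geq2U-1$. So $h$ exists, respects the rotations, and is analytic in $U$ near $U_c$. Equation (15) now gives

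$$i\dot v=\omega v+O(|y|^6)+O\big((|p|+\|x\|^2)\|v\|\big).\tag{18}$$

In the equation for $y$, the terms containing $v$ are $O(|y|\|v\|+\|v\|^2)$. Rotation invariance excludes terms quadratic in $y$, and the only cubic term without $p$ is $|z|^2z$. We rescale

$$\tau=\lambda t,\qquad z=\gamma\lambda Z,\qquad p=\gamma\lambda^2P,\qquad v=\lambda^4W,$$

and write $\xi=(Z,P)$ and $R=|\xi|$. With a prime for $d/d\tau$,

$$\xi'=(P,\ Z-2|Z|^2Z)+f(\xi,W),\qquad W'=-i\lambda^{-1}\omega W+f_W(\xi,W).\tag{19}$$

On bounded sets $f$, $f_W$ and their first derivatives are $O(\lambda)$, and

$$|f|\leq C(\lambda R+\lambda^5).\tag{20}$$

The coefficient 2 in (19) is fixed by a stationary solution. Indeed the ground state with $\mu=0$ and $U_i=U_f$ does not evolve, has $v=O(\lambda^6)$ by (18), and has $2Z^2=1+O(\lambda)$ by (17).

For $\lambda=0$ the first equation in (19) is the familiar quartic oscillator for the order parameter near the tip of a Mott lobe [13]. It conserves $|P|^2-|Z|^2+|Z|^4$ and $\mathrm{Im}\,\bar ZP$, and its separatrix is $Z_0=\operatorname{sech}\tau$.

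We measure $W$ in the equivalent norm $\|W\|_\omega^2=\langle W,\omega W\rangle$. The quadratic parts of $E$ and $Q$ do not couple $y$ to $v$. Hence, on bounded sets,

$$E=\lambda^8\|W\|_\omega^2+O(\lambda^2R^2+\lambda^{12}),\qquad Q=\lambda^8\sum_j j|W_j|^2+O(\lambda^2R^2+\lambda^{12}).\tag{21}$$

### 6.3. Bosons stored in the fast oscillations

With its own coupling $U_i$, the ground state only rotates: $a_j(t)=e^{-i\mu jt}a_j(0)$. This has two consequences.

First, $\dot z=-i\mu z$, which gives

$$Z(0)=\zeta+O(\lambda),\qquad P(0)=-i\eta\zeta+O(\lambda).\tag{22}$$

Since the state is real, $Z(0)$ is exactly real and $P(0)$ exactly imaginary.

Second, if $v$ is defined with $U=U_i$, then $i\dot v_j=\mu jv_j$, and (18) gives $v=O(\lambda^6)$. The quench leaves $a$ unchanged, but changes $U$ by $O(\lambda^2)$ in the definition of $v$. The term $Ga$ and the terms of $h$ of degree three or more are $O(\lambda^3)$, so they change by $O(\lambda^5)$. Therefore

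$$v(0)=-(U_f-U_i)\,\partial_Uh^{(2)}(y)+O(\lambda^5).$$

Appendix B evaluates this derivative. The only components at leading order are

$$v_2(0)=\frac{(U_f-U_i)\psi_0^2\sqrt{n+2}\,(5U_c+1)}{2\sqrt{U_c}\,(2U_c+1)^3},\qquad v_{-2}(0)=\frac{(U_f-U_i)\psi_0^2\sqrt{n-1}\,(5U_c-1)}{2\sqrt{U_c}\,(2U_c-1)^3}.\tag{23}$$

The vector $v(0)$ is analytic in $(\zeta,\eta,\lambda)$ and is $O(\lambda^4)$. Thus $W(0)$ is bounded and Lipschitz in $(\zeta,\eta)$, uniformly in $\lambda$. The number of bosons per site that it carries is

$$\sum_j j|v_j(0)|^2=\kappa_n\,\beta^2\psi_0^4\,(U_f-U_i)^2+O(\lambda^9).\tag{24}$$

## 7. Dynamical transition at non-integer filling

### 7.1. A trajectory that never revives

We first introduce coordinates along the separatrix $\xi_0=(Z_0,Z_0')$. The oscillator linearized around $\xi_0$ has two solutions of order $e^{-\tau}$, namely $\xi_0'$ and $i\xi_0$. Their initial values are $(0,-1)$ and $(i,0)$. Let $e_1,e_2$ be the solutions starting from $(1,0)$ and $(0,i)$. They are $O(e^\tau)$ by Gronwall's inequality, because $Z_0^2$ is integrable.

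The real $4\times4$ matrix

$$\mathcal M(\tau)=\left(e^{-\tau}e_1,\ e^{-\tau}e_2,\ e^\tau\xi_0',\ ie^\tau\xi_0\right)$$

is bounded for $\tau\geq0$. Its determinant is a nonzero constant, so its inverse is bounded too. Writing $\xi=\xi_0+\mathcal M\,(u,s)$ with $u,s\in\mathbb R^2$, we obtain

$$u'=u+F_u,\qquad s'=-s+F_s .\tag{25}$$

On bounded sets $|F|\leq C(|u|^2+|s|^2+\lambda)$, and the derivative of $F$ in $(u,s,W)$ is $O(|u|+|s|+\lambda)$. By (22), $s(0)=0$ and $u(0)=(\zeta-1,-\eta\zeta)+O(\lambda)$. We can therefore label the initial states by $u(0)$.

Let $M=2+\sup\|W(0)\|_\omega$. Inside $f$ and $f_W$ we provisionally replace $W$ by its nearest point in the ball $\|W\|_\omega\leq M$. This preserves the bounds and Lipschitz constants above, and makes them valid for all $W$.

We now apply Ważewski's retraction argument [14]. Consider the box $|u|,|s|\leq2C\lambda$. For small $\lambda$, the flow points strictly outwards on the face $|u|=2C\lambda$ and strictly inwards on the face $|s|=2C\lambda$. Suppose that every $u(0)$ in the disc $|u(0)|\leq2C\lambda$ led to an exit. The value of $u$ at the exit would define a continuous map from the disc to its boundary, equal to the identity on the boundary. No such map exists.

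Hence one initial state stays in the box forever. We call its parameters $(U_i^d,\rho^d)$. It has $\zeta=1+O(\lambda)$ and $\eta=O(\lambda)$, so (17) gives the first formula in (2).

On this trajectory $\xi=\xi_0+O(\lambda)$ at all times. After a fixed time $\tau_0$, by (20), $\xi'$ differs from $(P,Z)$ by at most $R/8+C\lambda^5$. Integrating the stable component forwards and the bounded unstable component backwards gives

$$R(\tau)\leq Ce^{-\tau}+\int_{\tau_0}^\infty e^{-|\tau-\tau'|}\left[\tfrac18R(\tau')+C\lambda^5\right]d\tau' .$$

The integral kernel multiplies the function $e^{-\tau/2}+\lambda^5$ by at most $8/3$. Dividing by this function and taking the supremum, we find

$$R(\tau)\leq C\left(e^{-\tau/2}+\lambda^5\right).\tag{26}$$

### 7.2. Critical filling

We must check that this trajectory solves the unmodified equations. Let $\tau_1=10\ln(1/\lambda)$. Since $f_W=O(\lambda)$,

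$$\big\|e^{i\omega\tau/\lambda}W(\tau)-W(0)\big\|_\omega\leq C\lambda\tau ,\tag{27}$$

which is small up to $\tau_1$. Afterwards $R\leq C\lambda^5$. As long as $\|W\|_\omega<M$ the energy is conserved, and (21) gives $\|W(\tau)\|_\omega^2=\|W(\tau_1)\|_\omega^2+O(\lambda^4)$. So $\|W\|_\omega$ never reaches $M$, and the modification has no effect. Since $\psi=z+O(\|x\|^2)$, (26) proves (3).

We now evaluate the conserved quantity $Q$ at $\tau_1$. By (21) and (27),

$$\rho^d-n=\sum_j j|v_j(0)|^2+O\!\left(\lambda^9\ln\tfrac1\lambda\right).$$

On the critical trajectory $U_f-U_i$ and $\beta\psi_0^2$ both equal $\delta[1+O(\lambda)]$. With (24) this proves the second formula in (2).

For $n=1$ and $n_b^{max}=3$, the set $y=0$ consists of superpositions of one and three bosons. It has $\psi=0$ and is invariant. Hence $|\psi|\leq C|y|$, and the term $\lambda^5$ is absent from (20). Repeating the proof of (26) with the weight $e^{-\tau/2}+\epsilon$ and letting $\epsilon\to0$ gives a purely exponential bound. This completes Result 2(a).

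### 7.3. Logarithmic singularity

Take another initial state, and let $\Delta u,\Delta s,\Delta W$ be the differences from the critical trajectory. By section 6.1, $|\Delta u(0)|$ lies between two constant multiples of $D$. Also $\Delta s(0)=0$, and $\|\Delta W(0)\|_\omega\leq\Lambda|\Delta u(0)|/2$ for a constant $\Lambda\geq1$. The operator $\omega$ is the same for both trajectories, because $U_f$ is fixed.

Consider the region

$$|\Delta s|+\|\Delta W\|_\omega\leq\Lambda|\Delta u|,\qquad |\Delta u|\leq r,$$

with a small fixed $r\leq1/\Lambda$. In it $\|W\|_\omega<M$, and the differences of $F_u$, $F_s$ and $f_W$ are each at most

$$C(|\Delta u|+\lambda)|\Delta u|\leq|\Delta u|/8 .$$

So $|\Delta u|$ grows at a speed of at least $7|\Delta u|/8$, and $|\Delta s|+\|\Delta W\|_\omega$ at a speed of at most $|\Delta u|/4$. The trajectory therefore stays in the region until a finite time $\tau_r$ at which $|\Delta u|=r$. Until then

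$$\frac{d}{d\tau}\ln|\Delta u|=1+O(\lambda)+O(|\Delta u|),\qquad |\Delta u|\leq re^{-(\tau_r-\tau)/2}.$$

Integration gives $\tau_r=[1+O(\lambda)]\ln(1/D)+O(1)$. Together with (26) we also have

$$R(\tau)\leq C\left(e^{-\tau/2}+e^{-(\tau_r-\tau)/2}+\lambda^5\right),\qquad 0\leq\tau\leq\tau_r.\tag{28}$$

It remains to show that the exit is followed by a full revival. Take any sequence with $\lambda\to0$ and $D\to0$. Then $\tau_r\to\infty$, and $R(\tau_r)$ stays between two positive constants, because $\mathcal M$ and its inverse are bounded. Along a subsequence, $\xi(\tau_r+\tau)$ converges on bounded intervals to a nonzero solution of the quartic oscillator.

By (28) this solution vanishes as $\tau\to-\infty$, so both its conserved quantities are zero. It is therefore $e^{i\phi}\operatorname{sech}(\tau-\tau_*)$, with $|\tau_*|$ bounded independently of the sequence. Define $\lambda T$ as a point where $|Z|$ is largest in a sufficiently wide fixed window around $\tau_r$. This gives (4) and, with (28), the profile stated in Result 2(b).

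Each end of the cycle contributes $\int_0^\infty\operatorname{sech}^2\tau\,d\tau=1$ to $\int|\psi/\psi_0|^2d\tau$, up to $o(1)$. By (28) the middle contributes $o(1)+O(\lambda^{10}\cdot\lambda T)$. This proves (5).

### 7.4. Crossover at integer filling

For $\rho=n$, (2) shows that the smallest value of $D$ is of order $\lambda^5$, and that it is reached at $U_i=U_i^d$. The first statement of Result 2(c) follows from (4). At that point the average (5) is

$$\frac1T\int_0^T|\psi|^2dt=\frac{4\psi_0^2}{5\ln(1/\delta)}\,[1+o(1)].\tag{29}$$

Later collapses are cut off as well. Take $\tau\leq1/(C\lambda)$ with $C$ large. The energy of the oscillator changes at a rate $O(\lambda)$, so $\xi$ stays bounded. By (24) and (27), $\sum j|W_j|^2$ stays above a positive constant. Since $Q=0$, (21) forces $R\geq\lambda^3/C$.

While $R$ is below a small fixed value, (19) and (20) show that $Y=\mathrm{Re}\,\bar ZP$ obeys

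$$Y'\geq R^2/2\geq\max\left(|Y|,\ \lambda^6/C\right).$$

Such an episode thus lasts at most $C\ln(1/\lambda)$. Around any time at which $R$ is at least that fixed value, $\int|Z|^2d\tau$ gains a fixed amount, because $Z'=P+O(\lambda)$ and $P'$ is bounded. The initial time is one of these. This completes Result 2(c).

## 8. Discussion

We comment on the relation to earlier findings and on the limits of ours.

- The Mott state is unstable in one complex direction, so suppressing the revival requires two real conditions. With only three states per site these are $E=0$ and $Q=0$. With more states the fast oscillations take up part of both conserved quantities, and (21) shows that the transition has $E>0$ and $Q>0$. **The transition line still ends at the equilibrium critical point, as argued in [6], but it leaves the plane of integer filling.** The shift is very small, since (1) gives $\kappa_1\simeq1.8\times10^{-5}$. This is consistent with the sharp dip seen numerically in [6]. It is also consistent with the crossover reported in [7] for small $U_i$, although Result 2 does not reach that regime.

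- Result 1 holds for all superfluid initial couplings, but uses the absence of truncation. It does not exclude that the average of $|\psi|^2$ over an infinite time vanishes through increasingly rare revivals. Result 2 includes finite truncations, but requires small $\delta$, and we have not estimated $\delta_0$. Formula (5) is an average over the first cycle, which coincides with the infinite-time average only for periodic motion. Except for $n=1$, $n_b^{max}=3$, we have not determined whether the small residual condensate allowed by (3) is present. In all statements the limit $V\to\infty$ is taken first.

## 9. Summary and outlook

We have shown that the exponential relaxation to the Mott state found with two bosons per site does not occur in the full mean-field Bose-Hubbard model. Near the equilibrium critical point it is replaced by a sharp transition at the filling (2). The revival time diverges logarithmically there, and at integer filling the divergence becomes the crossover (29).

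It remains to find how far the transition line extends towards small $U_i$, where chaotic trajectories have been observed [6]. It would also be interesting to know whether the critical filling is shifted in the same way in multi-band fermionic models, which also have fast local excitations that carry charge.

## Appendix A. Ground states near the critical point

We use the standard reduction to a function of the order parameter [9, 10]. Minimizing $E-\mu Q$ over normalized states is equivalent to minimizing, over $\varphi\geq0$,

$$\Phi(\varphi)=\min_c\left[E-\mu Q+|\varphi-\psi|^2\right]=\varphi^2+e(\varphi).$$

Here $e(\varphi)$ is the lowest eigenvalue of $\omega-\mu j-\varphi(b+b^\dagger)$. At $(U,\mu)=(U_c,0)$, (9) shows that $\Phi(\varphi)>\Phi(0)=0$ for $\varphi>0$. Moreover $\Phi\to\infty$ at large $\varphi$, uniformly for nearby parameters. Near this point all minimizers are therefore small.

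For small $\varphi$ the lowest eigenvalue is simple, and it and its real eigenvector are analytic in $(\varphi,U,\mu)$ [15]. Perturbation theory gives $\Phi=r_2\varphi^2+r_4\varphi^4+O(\varphi^6)$, with

$$r_2=1-\frac{A^2}{\omega_1-\mu}-\frac{B^2}{\omega_{-1}+\mu}=\frac1{U_c}\left(U-U_c-\frac{\mu^2}{AB}\right)+\dots$$

At $(U_c,0)$, where $A/\omega_1=B/\omega_{-1}=U_c^{-1/2}$,

$$r_4=\left(\frac{A^2}{\omega_1}+\frac{B^2}{\omega_{-1}}\right)\left(\frac{A^2}{\omega_1^2}+\frac{B^2}{\omega_{-1}^2}\right)-\frac{A^2(n+2)}{\omega_1^2\omega_2}-\frac{B^2(n-1)}{\omega_{-1}^2\omega_{-2}}=\frac{\beta}{U_c}>0 .$$

Thus $\Phi$ is strictly convex in $\varphi^2$ near zero, and a small positive stationary point $\psi_0$ is its unique minimizer. The corresponding state is then the unique ground state at its own filling, up to phase rotations.

Solving $\partial\Phi/\partial\varphi^2=0$ for $U$ and using $Q=-\partial_\mu\Phi$, we obtain

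$$U_i=U_c-2\beta\psi_0^2+\frac{\mu^2}{AB}+O_3,\qquad \rho-n=\frac{2\mu\psi_0^2}{ABU_c}+O_4,\qquad a_{\pm1}=\frac{\psi_0}{\sqrt{U_c}}+O_2,$$

where $O_k$ denotes analytic terms of degree at least $k$ in $(\psi_0,\mu)$.

## Appendix B. Amplitude of the fast oscillations

By (15), $(\omega-\mathcal D)h^{(2)}=\Sigma$. On linear functions of $y$ and $\bar y$ one has $\mathcal D^2=-\lambda^2$. On quadratic functions this gives $\mathcal D^3=-4\lambda^2\mathcal D$, and therefore

$$h^{(2)}=\frac{\Sigma}{\omega}+\frac{\mathcal D\Sigma}{\omega^2+4\lambda^2}+\frac{\mathcal D^2\Sigma}{\omega(\omega^2+4\lambda^2)} .$$

Put $U=U_c+\varepsilon$, so that $\lambda^2=-AB\varepsilon+O(\varepsilon^2)$ and $\omega_{\pm2}=2U_c\pm1+2\varepsilon$. To leading order the initial state has $a_1=a_{-1}=\psi_0/\sqrt{U_c}$ and $z=\psi_0$. At this point

$$\mathcal Da_{\pm1}=\frac\varepsilon2a_{\pm1},\qquad \mathcal Dz=-\mathcal D\bar z=\frac{\varepsilon z}{2U_c}.$$

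It follows that

$$\mathcal D\Sigma_{\pm2}=\frac\varepsilon2\left(1\pm\frac1{U_c}\right)\Sigma_{\pm2},\qquad \mathcal D^2\Sigma_{\pm2}=\left[2AB\varepsilon+O(\varepsilon^2)\right]\Sigma_{\pm2}.$$

Using $4AB=U_c-1/U_c$, we find at $\varepsilon=0$

$$-\partial_Uh^{(2)}_{\pm2}=\frac{\Sigma_{\pm2}}{\omega_{\pm2}^2}\left[\frac32\mp\frac1{2U_c}-\frac{2AB}{\omega_{\pm2}}\right]=\frac{5U_c\pm1}{2(2U_c\pm1)^3}\,\Sigma_{\pm2},$$

which is (23).

Finally, $\kappa_1>0$ is evident from (1). For $n\geq2$, the bound $U_c>4n+1$ gives

$$\left(\frac{2U_c-1}{2U_c+1}\right)^6>1-\frac{12}{8n+3}>\frac{n-1}{n+2},$$

so $\kappa_n>0$ for every $n$.
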